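# Minimax rates for testing pairwise comparisons under a hidden ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two populations each compare every pair among $d$ items $k$ times, and we wish to decide whether their matrices of win probabilities coincide. Without modelling assumptions, the smallest detectable mean squared difference has order $1/(kd)$. Under strong stochastic transitivity (SST), where each matrix is monotone along an unknown ordering of the items, Rastogi, Balakrishnan, Shah and Singh proved a lower bound of order $1/(kd^{3/2})$ and left the gap open. We raise the lower bound to $1/\{kd\log(e+d/k)\}$. This determines the SST rate up to one logarithmic factor, and up to a constant when $k\gtrsim d$. The new bound is the exact rate, logarithm included, for SST matrices whose rows are Lipschitz in the Borda score. We also find the exact rate $1/(kd^{3/2})$ for parametric models with bounded weights, and the exact rate $\sqrt{\log d}/(kd^{5/4})$ for detecting a hidden ordering from one sample.

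## 1 Introduction

Probabilistic models for paired comparisons go back to Thurstone (1927) and Bradley and Terry (1952). These models assign a weight to each item and pass differences of weights through a known link function. Strong stochastic transitivity keeps only their ordinal content: the items can be ranked so that a better item does at least as well against every opponent. Estimation under this assumption has been studied extensively. Some basic questions about comparison data are instead questions of testing:

1. *Crowdsourcing.* Preferences can be elicited by asking for comparisons, or by asking for ratings and converting them to comparisons. Pooling the two kinds of data is justified only if they have the same distribution.

2. *Sports.* In a league, each pair of teams meets a few times per season. One may ask whether the win probabilities changed between two seasons, or whether the results of one season differ from coin tosses at all.

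Let $P_{ij}$ and $Q_{ij}$ be the probabilities that item $i$ beats item $j$ in the first and second population. We observe $k$ independent comparisons of each pair in each population. For a class $\mathcal C$ of $d\times d$ matrices, the two-sample problem is

$$
H_0:\ P=Q\in\mathcal C
\qquad\text{versus}\qquad
H_1:\ P,Q\in\mathcal C,\quad \|P-Q\|_F\ge d\varepsilon .
$$

The *critical radius* $\varepsilon_2^*(\mathcal C)$ is the smallest $\varepsilon$ at which a reliable test exists. For the SST class $\mathcal S$ and $k\ge2$, Rastogi et al. (2022) proved

$$
\frac1{kd^{3/2}}\ \lesssim\ \varepsilon_2^*(\mathcal S)^2\ \lesssim\ \frac1{kd}. \tag{1}
$$

They obtained the same two bounds for parametric models, and posed both gaps as an open problem. Their upper bound uses no structure, so the question is whether transitivity makes testing easier.

Our main result shows that it saves at most a logarithm:

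$$
\frac1{kd\log(e+d/k)}\ \asymp\ \varepsilon_2^*(\mathcal S_\Lambda)^2\ \le\ \varepsilon_2^*(\mathcal S)^2\ \lesssim\ \frac1{kd}. \tag{2}
$$

Here $\mathcal S_\Lambda\subset\mathcal S$ is the Lipschitz subclass defined in Section 2. For parametric models with bounded weights, the lower end of (1) is the truth (Theorem 3.1). We do not close the remaining logarithmic gap for the full class $\mathcal S$.

The lower bound hides the difference $P-Q$ in fine details of the ordering, which the data cannot resolve. The matching test groups items by noisy scores, and a deconvolution argument shows that enough of the signal survives the grouping.

### 1.1 Related literature in ranking

Chatterjee (2015) and Shah et al. (2017) studied estimation of an SST matrix. For $k=1$, Shah et al. showed that the minimax mean squared error is $1/d$ up to logarithmic factors, as in parametric models. Estimators that sort the items by full or partial row sums were analysed by Chatterjee and Mukherjee (2019) and Mao et al. (2020). Our test also begins by ordering the items according to partial row sums.

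Thus SST and parametric models are almost equally hard for estimation. The results below show that their squared radii for two-sample testing differ by a factor of nearly $\sqrt d$.

#### 1.1.1 Organization of the paper

Section 2 states the two-sample and one-sample results. Section 3 compares them with earlier work and treats parametric models. Section 4 describes the constructions. Complete proofs are in Appendix A, and supporting lemmas are in Appendix B.

#### 1.1.2 Notation

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ not depending on $d$ or $k$, and $a\asymp b$ if also $b\lesssim a$. In statements about a particular class, constants may depend on the fixed parameters of that class.

The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Euclidean norm and inner product. When applied to matrices, they refer to the vector of entries indexed by pairs $i<j$. Thus $\|D\|_F^2=2\|D\|^2$ for antisymmetric $D$. Total variation distance is written $\mathrm{TV}$.

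## 2 Main results

A *comparison matrix* is a matrix $P\in[0,1]^{d\times d}$ with $P_{ij}+P_{ji}=1$ for all $i,j$. A sample from $P$ consists of independent variables

$$
X_{ijt}\sim\mathrm{Bernoulli}(P_{ij}),\qquad i<j,\quad t=1,\dots,k,
$$

and we put $X_{jit}=1-X_{ijt}$.

The class $\mathcal S$ consists of the comparison matrices for which the items can be ordered so that $P_{ij}\ge P_{i'j}$ for all $j$ whenever $i$ precedes $i'$. The ordering is unknown and may depend on the matrix.

The *Borda score* of item $i$ is $r_i(P)=d^{-1}\sum_jP_{ij}$. Define

$$
\mathcal S_\Lambda=\bigl\{P\in\mathcal S:\ |P_{ij}-P_{i'j}|\le\Lambda\,|r_i(P)-r_{i'}(P)|\ \text{ for all }i,i',j\bigr\}.
$$

This class contains every comparison matrix $P_{ij}=F(w_i-w_j)$ whose link satisfies $0<\alpha\le F'\le\Lambda\alpha$ on the relevant interval. The link need not be known.

### 2.1 Two-sample testing

Given independent samples from $P$ and $Q$, the minimax testing error is

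$$
\mathcal R_2(\mathcal C,\varepsilon)=\inf_\psi\Bigl[\sup_{P\in\mathcal C}\mathbb E_{P,P}\,\psi+\sup_{\substack{P,Q\in\mathcal C\\ \|P-Q\|_F\ge d\varepsilon}}\mathbb E_{P,Q}(1-\psi)\Bigr],
$$

where the infimum is over all tests, possibly randomized. Set $\varepsilon_2^*(\mathcal C)=\inf\{\varepsilon:\mathcal R_2(\mathcal C,\varepsilon)\le1/3\}$.

**Theorem 2.1.** *Fix $\Lambda\ge2$. There are positive constants $c,C,d_0$, depending at most on $\Lambda$, such that the following hold for $d\ge d_0$.*

1. *(Lower bound) If $k\ge1$ and $\varepsilon^2\le c/\{kd\log(e+d/k)\}$, then $\mathcal R_2(\mathcal S_\Lambda,\varepsilon)\ge1/2$.*
2. *(Upper bound) If $k\ge2$ and $\varepsilon^2\ge C/\{kd\log(e+d/k)\}$, then $\mathcal R_2(\mathcal S_\Lambda,\varepsilon)\le1/3$.*

The test in part 2 runs in polynomial time. Since $\mathcal S_2\subset\mathcal S$, part 1 also applies to the full SST class. Combining it with the known upper bound in (1), which is Lemma B.1 with the identity projection, gives the following.

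**Corollary 2.2.** *For $d\ge d_0$ and $k\ge2$,*

$$
\frac1{kd\log(e+d/k)}\ \lesssim\ \varepsilon_2^*(\mathcal S)^2\ \lesssim\ \frac1{kd}.
$$

*The lower bound also holds for $k=1$.*

### 2.2 One-sample testing

Let $P_0$ be the matrix with all entries $1/2$. Given one sample, we test whether there is any ordering at all:

$$
\mathcal R_1(\varepsilon)=\inf_\psi\Bigl[\mathbb E_{P_0}\psi+\sup_{P\in\mathcal S:\ \|P-P_0\|_F\ge d\varepsilon}\mathbb E_P(1-\psi)\Bigr].
$$

**Theorem 2.3.** *There are absolute positive constants $c,C,d_0$ such that the following hold for $d\ge d_0$ and $k\ge1$.*

1. *(Lower bound) If $\varepsilon^2\le c\sqrt{\log d}/(kd^{5/4})$, then $\mathcal R_1(\varepsilon)\ge1/2$.*
2. *(Upper bound) If $\varepsilon^2\ge C\sqrt{\log d}/(kd^{5/4})$, then $\mathcal R_1(\varepsilon)\le1/3$.*

In this problem transitivity saves a power of $d$. The test in part 2 includes an exhaustive scan.

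## 3 Connections to related works

### 3.1 Connection to Rastogi et al. (2022)

Rastogi et al. showed that $1/(kd)$ is the exact two-sample rate under weak and moderate stochastic transitivity, which are less restrictive than SST. For SST with $k=1$, they gave evidence from the planted clique conjecture that efficient tests cannot improve much on this rate. That left room for a polynomial gap between efficient and unrestricted tests. Corollary 2.2 rules out such a gap. To our knowledge, (1) was the best previous unconditional result.

Theorem 2.3 shows that no lower bound which fixes $P=P_0$ can reach the rate in (2). Our construction makes the common matrix under the null random.

#### 3.1.1 Parametric models

Fix a link $F:[-2,2]\to[0,1]$ with $F(x)+F(-x)=1$ and $0<\alpha\le F'\le\beta$. Let $\mathcal P_F$ be the class of matrices $P_{ij}=F(w_i-w_j)$ with $\max_i|w_i|\le1$. After rescaling, this covers the Bradley–Terry and Thurstone models with weights in any fixed bounded interval.

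**Theorem 3.1.** *For $k\ge2$ and all sufficiently large $d$, we have $\varepsilon_2^*(\mathcal P_F)^2\asymp1/(kd^{3/2})$.*

The lower bound is due to Rastogi et al. Both bounds are proved in Appendix A.5.

### 3.2 Connection to submatrix detection

The hardest alternatives in Theorem 2.3 plant a small set of winners and a small set of losers. This is an antisymmetric form of the submatrix problem of Butucea and Ingster (2013), whose test combines a scan with the sum of all entries.

For comparison data that sum is constant, and we use the dispersion of the row sums in its place. Arias-Castro and Verzelen (2014) used degree variance in the same way for community detection with unknown edge density. Kunisky et al. (2025) study a related model in which a ranked community is planted in a directed graph. The additional ingredient here is Lemma B.5, which shows that these two statistics suffice for every SST alternative.

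### 3.3 Connection to errors in variables

Empirical row sums measure the scores with nearly Gaussian error of order $\sigma=(kd)^{-1/2}$. Comparing two matrices as functions of the scores is therefore a regression problem with errors in the variables (Fan and Truong, 1993).

Gaussian smoothing attenuates an oscillation at scale $\sigma/\sqrt L$ by a factor $e^{-\Theta(L)}$. In our problem an attenuation by a small power of $d/k$ is affordable, which leads to $L\asymp\log(d/k)$. The upper bound uses the deconvolution kernels of Stefanski and Carroll (1990). The lower bound uses priors with matching moments, as in Lepski et al. (1999) and Cai and Low (2011).

## 4 Overview of calculations

### 4.1 Upper bound

Write $D=P-Q$ and $R=d/k$. For a projection $\Pi$ of rank $M$, a quadratic statistic detects $D$ once $\|\Pi D\|^2\gtrsim\sqrt M/k$. The identity projection requires $\|D\|^2\gtrsim R$. We must detect $\|D\|^2\gtrsim R/\log R$.

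A first projection checks whether the two populations have nearly the same Borda scores. If they do, $D_{ij}$ is close to a Lipschitz function of the scores of $i$ and $j$.

We then estimate scores from comparisons with a small set of reference items, and bin the estimates. The second projection averages over pairs of bins. Its rank is small enough that a projected energy of order $R^{9/16}$ suffices.

Much of the energy may be lost, because $D$ can oscillate faster than the estimated scores resolve. To bound the loss, we construct a random matrix $W$ in the range of $\Pi$ whose mean is close to $D$ and whose norm exceeds $\|D\|$ by only a small power of $R$. The inequality $\|\Pi D\|\ge\langle D,W\rangle/\|W\|$ then gives what is needed. The matrix $W$ appears only in the analysis.

### 4.2 Lower bound

We use the second moment method (Ingster and Suslina, 2003). Let $\mathbb P_0$ and $\mathbb P_1$ be mixtures over the null and the alternative, with likelihood ratio $\mathcal L$. Every test has total error at least

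$$
1-\mathrm{TV}(\mathbb P_0,\mathbb P_1)\ \ge\ 1-\tfrac12\sqrt{\mathbb E_0\mathcal L^2-1}. \tag{3}
$$

Each item receives a random strength on a grid with spacing $\Delta\asymp(kdL)^{-1/2}$, where $L\asymp\log(e+d/k)$. The matrix $P$ is linear in these strengths. A perturbation of size $\Delta/24$ that depends only on the grid positions preserves transitivity.

We let the sign of the perturbation depend on the parities of the positions. The even and odd positions have the same first $L-1$ moments, so the data reveal almost nothing about parity. The perturbation is then as hard to detect as an unstructured one.

## Appendix A. Proofs

**Organization of the proofs.** Sections A.1 and A.2 prove the lower bounds in Theorems 2.1 and 2.3. Sections A.3 and A.4 prove the upper bounds, and Section A.5 proves Theorem 3.1. Throughout, $d$ is sufficiently large.

### A.1 Lower bound for Theorem 2.1

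Set

$$
L=\lceil\log(e+d/k)\rceil,\qquad \Delta=\frac1{8\sqrt{kdL}},\qquad \gamma=\frac\Delta{24},
$$

$$
m=\min\bigl\{\lfloor\sqrt{kd/L}\rfloor,\ \lfloor d/2\rfloor\bigr\},\qquad g=\Bigl\lfloor\frac d{2m}\Bigr\rfloor,\qquad n=mg .
$$

Then $L\ge2$, and $m\to\infty$ as $d\to\infty$ uniformly in $k$. Moreover,

$$
d/4\le n\le d/2,\qquad g\le\tfrac32\max\bigl\{1,\sqrt{dL/k}\bigr\}. \tag{4}
$$

#### The priors

Form $2m$ disjoint groups of $g$ items. For an item $i$ in group $a$, draw $J_i\sim\mathrm{Bin}(L,1/2)$ independently, and put

$$
u_i=\tfrac14+\Delta\{(a-1)(L+1)+J_i+1\},\qquad s_i=(-1)^{J_i}.
$$

Items outside the groups have $u_i=1/4$. Since $2m(L+1)\Delta\le(L+1)/(4L)\le1/2$, every $u_i$ lies in $[1/4,3/4]$.

Draw independent uniform signs $\xi_{ab}$ for $a,b\le m$. For $i$ in group $a$ and $j$ in group $m+b$, set

$$
D_{ij}=-D_{ji}=\gamma\,\xi_{ab}s_is_j .
$$

All other entries of $D$ are zero. Define

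$$
P_{ij}=\tfrac12+\tfrac14(u_i-u_j).
$$

Under the null let $Q=P$, and under the alternative let $Q=P+D$.

Clearly $P\in\mathcal S_1$. Now consider $Q=P+D$, whose entries lie in $[0,1]$. Items with equal strengths have identical rows. If $u_i-u_{i'}=x>0$, then $x\ge\Delta$, and so

$$
x/6\le Q_{ij}-Q_{i'j}\le x/3\quad\text{for every }j .
$$

Hence $Q\in\mathcal S_2$. Finally,

$$
d^{-2}\|D\|_F^2=2n^2\gamma^2/d^2\ge\gamma^2/8\asymp\frac1{kdL}.
$$

#### A more informative experiment

Give each item $i$ a pool $Y_i$ of $N=2kd$ bits, which are independent $\mathrm{Bernoulli}(u_i)$ given the strengths. Generate each comparison of $i<j$ by one of three rules:

- With probability $1/4$, read an unused bit of $Y_i$, and let $i$ win if it is $1$.
- With probability $1/4$, read an unused bit of $Y_j$, and let $i$ win if it is $0$.
- With probability $1/2$, read an auxiliary bit reserved for this comparison, and let $i$ win if it is $1$.

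The auxiliary bits are fair, except in the second sample under the alternative, where they have mean $1/2+2D_{ij}$. This produces the required samples under both hypotheses. It therefore suffices to bound the total variation distance when all pools and all auxiliary bits are observed.

The pools $Y$ have the same law under both hypotheses. Let $(s,\xi)$ and $(s',\xi')$ be independent draws from the posterior given $Y$, with corresponding matrices $D$ and $D'$. Integrating over the auxiliary bits gives

$$
\mathbb E_0\mathcal L^2=\mathbb E\prod_{i<j}(1+16D_{ij}D'_{ij})^k\le\mathbb E\exp\bigl(16k\langle D,D'\rangle\bigr).
$$

Let $T_a$ be the sum of $s_is_i'$ over group $a$, and put

$$
\lambda=16k\gamma^2=\frac1{2304\,dL},\qquad V=\sum_{a\le m}T_a^2,\qquad V'=\sum_{a>m}T_a^2 .
$$

The products $\xi_{ab}\xi'_{ab}$ are independent uniform signs, independent of $(s,s')$. Thus

$$
\mathbb E_0\mathcal L^2\le\mathbb E\prod_{a,b\le m}\cosh(\lambda T_aT_{m+b})\le\mathbb E\exp(\lambda^2VV'/2). \tag{5}
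$$

#### Bounding the second moment

The posterior factorizes over items, so the signs $s_is_i'$ are independent. Since $N\Delta^2L=1/32$, Lemma B.2 gives

$$
0\le\mathbb E\,s_is_i'=\mathbb E\bigl(\mathbb E[s_i\mid Y_i]\bigr)^2\le e^{-L}.
$$

By (4) and $d/k\le e^L$, we have $ge^{-2L}\le1$. Therefore $(\mathbb ET_a)^2\le g$, and

$$
V\le2n+2\sum_{a\le m}(T_a-\mathbb ET_a)^2 .
$$

By Hoeffding's lemma, $T_a-\mathbb ET_a$ is sub-Gaussian with variance proxy $g$. Hence $\mathbb E\exp\{(T_a-\mathbb ET_a)^2/(4g)\}\le\sqrt2$, and

$$
\mathbb E e^{V/(8g)}\le e^{m/4}2^{m/2}\le e^{0.6m}. \tag{6}
$$

The same bound holds for $V'$. Let $\bar V=\max(V,V')$.

If $\bar V\le16n$, then $\lambda^2VV'/2\le128\lambda^2n^2\le10^{-4}$.

If $\bar V>16n$, we use the deterministic bound $V,V'\le ng$, together with $8\lambda^2ng^2\le1$, which follows from (4). These give

$$
\frac{\lambda^2VV'}2\le\frac{\bar V}{16g}\le\frac{\bar V}{8g}-m .
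$$

Substituting in (5) and using (6),

$$
\mathbb E_0\mathcal L^2\le e^{10^{-4}}+2e^{-0.4m}\le2 .
$$

The claim follows from (3). ∎

### A.2 Lower bound for Theorem 2.3

Let $b=\lfloor d^{3/4}/\sqrt{\log d}\rfloor$, and form $b$ disjoint blocks of $\lfloor d/b\rfloor$ items. Independently in each block, choose one item uniformly and give it a uniform sign $z_i$. All other items have $z_i=0$. For a small constant $c_0\le1/32$, define

$$
\theta_{ij}=\frac\gamma2\,(z_iz_j^2-z_i^2z_j),\qquad \lambda:=k\gamma^2=\frac{c_0\log d}b .
$$

The matrix $P_0+\theta$ belongs to $\mathcal S$, with the items ordered by decreasing $z_i$. With probability tending to one, the numbers of positive and negative signs have product at least $b^2/8$. In that case

$$
\|\theta\|_F^2\ge\gamma^2b^2/4\asymp d^{3/4}\sqrt{\log d}\,/k .
$$

Conditioning on this event changes the mixture by $o(1)$ in total variation, so we work with the unconditioned prior.

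Let $z'$ be an independent copy of $z$, and let $B$ be the size of the common support. Let $U_1,U_2,U_3$ be the sums of $z_iz_i'$, $z_i$ and $z_i'$ over the common support. The Binet–Cauchy identity gives

$$
\mathbb E_0\mathcal L^2=\mathbb E\prod_{i<j}(1+4\theta_{ij}\theta'_{ij})^k\le\mathbb E\exp\{\lambda(BU_1-U_2U_3)\}.
$$

Given $B$, each $U_l$ is a sum of $B$ independent uniform signs, and $U_2$ is independent of $U_3$. The conditional means of $e^{2\lambda BU_1}$ and $e^{-2\lambda U_2U_3}$ are therefore both at most $\cosh(2\lambda B)^B$. By Cauchy–Schwarz,

$$
\mathbb E_0\mathcal L^2\le\mathbb E\cosh(2\lambda B)^B\le\mathbb E\exp\bigl(\min\{2\lambda^2B^3,\ 2\lambda B^2\}\bigr). \tag{7}
$$

The variable $B$ is binomial with mean $\mu\in[b^2/d,\,2b^2/d]$. Thus $\mu\asymp\sqrt d/\log d$ and $\lambda^2\mu^3\le8c_0^2$. The event $B\le8\mu$ contributes at most $\exp(8192c_0^2)$ to (7).

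For $8\mu<j\le b$, we have $\mathbb P(B=j)\le(e\mu/j)^j$. We claim that also

$$
2\lambda j\le\tfrac12\log\frac j{e\mu}.
$$

If $j\le d^{5/8}$, the left side is $o(1)$ and the right side exceeds $1/2$. If $j>d^{5/8}$, the left side is at most $2c_0\log d$ and the right side is at least $(\log d)/16$. This proves the claim.

The event $B>8\mu$ therefore contributes at most $\sum_{j>8\mu}e^{-j/2}=o(1)$. Taking $c_0$ small and applying (3) completes the proof. ∎

### A.3 Upper bound for Theorem 2.1

Put $R=d/k$ and $D=P-Q$. Let $R_0$ be a large constant depending on $\Lambda$. If $R\le R_0$, Lemma B.1 with the identity projection proves the result once $C$ is large enough.

Assume from now on that $R>R_0$. The notation $o(1)$ refers to $R\to\infty$. Note that $d\ge R$.

#### The test

Let $\Pi_1$ be the orthogonal projection onto the vectors $(x_i-x_j)_{i<j}$, $x\in\mathbb R^d$. Its rank is $d-1$.

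Put each item in a reference set $J$ independently with probability $1/100$, and let $I$ be the complement. If $J$ is empty or $|I|<2$, use only $\Pi_1$. Otherwise let $\sigma=(k|J|)^{-1/2}$. Using the first sample, compute

$$
\hat\rho_i=\frac1{k|J|}\sum_{j\in J}\sum_{t\le k}X_{ijt}+\sigma\zeta_i,\qquad i\in I,
$$

where the $\zeta_i$ are independent standard Gaussians. Round $\hat\rho_i$ down to a multiple of $\sigma R^{-1/16}$, and call the result $\tilde\rho_i$.

Partition the pairs $i<j$ inside $I$ into cells according to the value of $(\tilde\rho_i,\tilde\rho_j)$. Let $\Pi_2$ average over each cell and set all other coordinates to zero. This is an orthogonal projection.

Reject if the test of Lemma B.1 rejects for $\Pi_1$ or for $\Pi_2$.

#### Type I error

Given $J$, the estimated scores are independent of the comparisons inside $I$. Lemma B.1 therefore applies conditionally to $\Pi_2$, and the Type I error is at most $0.02$.

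#### Type II error

*Step 1: reduction to a Lipschitz difference.* Write $r=r(P)$ and $\delta=r(P)-r(Q)$. Then $(\Pi_1D)_{ij}=\delta_i-\delta_j$ and $\|\Pi_1D\|^2=d\|\delta\|^2$. If this is at least $2000\sqrt d/k$, the first test rejects with probability at least $0.99$. We may thus assume $d\|\delta\|^2\lesssim\sqrt R$.

The map $(r_i,r_j)\mapsto P_{ij}$ is well defined and $\Lambda$-Lipschitz for the $\ell_1$ distance. This follows from the definition of $\mathcal S_\Lambda$ and from $P_{ij}=1-P_{ji}$. Extend it to a $\Lambda$-Lipschitz function $f_P$ on $\mathbb R^2$. Define $f_Q$ in the same way from the scores of $Q$, and set

$$
\bar D_{ij}=f_P(r_i,r_j)-f_Q(r_i,r_j).
$$

Since $|D_{ij}-\bar D_{ij}|\le\Lambda(|\delta_i|+|\delta_j|)$,

$$
\|D-\bar D\|^2\lesssim\sqrt R. \tag{8}
$$

*Step 2: the reference set.* Let $\rho_i=|J|^{-1}\sum_{j\in J}P_{ij}$, and let $B$ be the restriction of $\bar D$ to pairs inside $I$. With probability at least $0.96-o(1)$,

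$$
\frac d{200}\le|J|\le\frac d{50},\qquad
|r_i-r_{i'}|\le4|\rho_i-\rho_{i'}|\ \text{ for all }i,i',\qquad
\|B\|^2\ge\tfrac12\|\bar D\|^2. \tag{9}
$$

The first statement is a binomial tail bound. For the second, suppose $x=r_i-r_{i'}>0$. The numbers $P_{ij}-P_{i'j}$ lie in $[0,\Lambda x]$ and sum to $dx$. By Chernoff's bound, their sum over $J$ is at least $dx/200$, except with probability $e^{-d/(800\Lambda)}$. Now take a union bound over $i,i'$. The third statement follows from Markov's inequality, because each pair is removed with probability at most $0.02$.

Fix $J$ satisfying (9). Then $d^2\sigma^2\asymp R$. By (8) and the separation assumption,

$$
\|B\|^2\ge C'R/\log R, \tag{10}
$$

where $C'\ge1$ can be made as large as we wish by increasing $C$.

By (9) and Lipschitz extension, $B_{ij}=H(\rho_i,\rho_j)$ for an $8\Lambda$-Lipschitz function $H$ on $\mathbb R^2$. The variables $(\hat\rho_i-\rho_i)/\sigma$, $i\in I$, are independent, centred and uniformly sub-Gaussian. Their variances are

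$$
v_i=1+|J|^{-1}\sum_{j\in J}P_{ij}(1-P_{ij}).
$$

Again by (9), $v_i=v(\rho_i)$ for a $4\Lambda$-Lipschitz function $v:\mathbb R\to[1,2]$.

With probability $1-o(1)$,

$$
\max_{i\in I}|\tilde\rho_i-\rho_i|\lesssim\sigma\sqrt{\log d}. \tag{11}
$$

On this event the rounded scores take $O(R^{1/16}/\sigma)$ values, so

$$
\sqrt{\operatorname{rank}\Pi_2}\,/k\lesssim R^{9/16}.
$$

In view of (8) and Lemma B.1, it is enough to show that

$$
\|\Pi_2B\|^2\ge R^{3/4}/4 \tag{12}
$$

with probability at least $0.99-o(1)$. Write $\|B\|_{(i)}^2$ for the sum of $B_e^2$ over the pairs $e$ containing $i$.

#### Case 1: $\|B\|_{(i)}^2\ge R^{3/4}$ for some $i$

On the event (11), entries of $B$ in the same cell differ by $O(\sigma\sqrt{\log d})$. Hence

$$
\|\Pi_2B\|\ge\|B\|_{(i)}-O(\sigma\sqrt{d\log d}).
$$

Since $\sigma^2d\log d\asymp(\log d)/k\le1+\log R$, this gives (12).

#### Case 2: $\|B\|_{(i)}^2<R^{3/4}$ for all $i$

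Let $\eta=10/\sqrt{\log R}$, and take the kernels $\kappa_v$ and $\varphi_\eta$ of Lemma B.3. For large $R$, the bound in that lemma is at most $K:=R^{1/40}$. Define

$$
w(x,y)=\iint H(x-\sigma s,\,y-\sigma t)\,\kappa_{v(x)}(s)\,\kappa_{v(y)}(t)\,ds\,dt .
$$

Let $W_{ij}=w(\tilde\rho_i,\tilde\rho_j)$ for pairs inside $I$, and $W_{ij}=0$ otherwise. Then $W$ lies in the range of $\Pi_2$.

Fix a pair inside $I$. Let $w_{ij}$ be the function defined like $w$, but with $v_i,v_j$ in place of $v(x),v(y)$. Put

$$
a_{ij}=|B_{ij}|+\sigma,\qquad u=\frac{|x-\rho_i|+|y-\rho_j|}\sigma .
$$

The Lipschitz property of $H$ gives

$$
|H(x-\sigma s,\,y-\sigma t)|\lesssim a_{ij}(1+u)(1+|s|)(1+|t|).
$$

Also $|v(x)-v_i|+|v(y)-v_j|\lesssim\sigma u$. Lemma B.3 therefore yields

$$
|w|+|w_{ij}|\lesssim K^2a_{ij}(1+u),\qquad
|w-w_{ij}|\lesssim K^2\sigma a_{ij}(1+u)^2. \tag{13}
$$

It also shows that $w_{ij}$ is $O(K^2)$-Lipschitz. By (10), (13) and the sub-Gaussian bound on the scores,

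$$
\mathbb E\|W\|^2\lesssim K^4(\|B\|^2+R)\lesssim R^{1/10}(\log R)\,\|B\|^2. \tag{14}
$$

We next compare $\mathbb EW_{ij}$ with $B_{ij}$, by making three replacements.

- Replacing $w$ by $w_{ij}$ changes the mean by $O(K^2\sigma a_{ij})$, by (13).
- Removing the rounding changes it by $O(K^2\sigma R^{-1/16})$.
- Replacing $\hat\rho_i,\hat\rho_j$ by independent Gaussians with the same means and variances changes it by $O(K^2\sqrt\sigma\,a_{ij})$. Indeed, Lemma B.4 provides a coupling that fails with probability $O(\sigma)$, and we apply Cauchy–Schwarz together with (13).

By Lemma B.3, the mean after these replacements is

$$
\iint H(\rho_i-\sigma s,\,\rho_j-\sigma t)\,\varphi_\eta(s)\varphi_\eta(t)\,ds\,dt=B_{ij}+O(\sigma\eta).
$$

Both $K^2R^{-1/16}=R^{-1/80}$ and $K^2\sqrt\sigma\lesssim R^{-1/5}$ are $o(\eta)$. Consequently $|\mathbb EW_{ij}-B_{ij}|\lesssim\eta(\sigma+|B_{ij}|)$, and

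$$
\|\mathbb EW-B\|\lesssim\sqrt{R/\log R}+\eta\|B\| .
$$

Choose $C'$ and $R_0$ so large that, by (10), the left side is at most $\|B\|/2$. Then

$$
\mathbb E\langle B,W\rangle\ge\|B\|^2/2 .
$$

Resampling $\hat\rho_i$ changes only the entries of $W$ on pairs containing $i$. The Efron–Stein and Cauchy–Schwarz inequalities give

$$
\operatorname{Var}\langle B,W\rangle\le2\sum_{i\in I}\|B\|_{(i)}^2\,\mathbb E\|W\|_{(i)}^2\le4R^{3/4}\,\mathbb E\|W\|^2=o(\|B\|^4),
$$

where the last step uses (10) and (14).

By the Chebyshev and Markov inequalities, with probability at least $0.99-o(1)$ we have both $\langle B,W\rangle\ge\|B\|^2/4$ and $\|W\|^2\le100\,\mathbb E\|W\|^2$. On this event,

$$
\|\Pi_2B\|^2\ge\frac{\langle B,W\rangle^2}{\|W\|^2}\gtrsim\frac{\|B\|^2}{R^{1/10}\log R}\gtrsim\frac{R^{9/10}}{\log^2R},
$$

which implies (12).

In both cases the sum of the Type I and Type II errors is at most $0.08+o(1)$, and this is below $1/3$ for $R_0$ large. ∎

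### A.4 Upper bound for Theorem 2.3

Let $\theta=P-P_0$, let $h_i=\sum_j\theta_{ij}$, and let $b=\lfloor d^{3/4}/\sqrt{\log d}\rfloor$. Put $Z_{ij}=k^{-1}\sum_tX_{ijt}-1/2$ for $i\ne j$, and $Z_{ii}=0$. With $\mathcal V$ from Lemma B.6, define

$$
U=\sum_i\sum_{j\ne l}Z_{ij}Z_{il},\qquad T=\max_{v\in\mathcal V}\langle Z,v\rangle .
$$

For a large absolute constant $A$, reject if

$$
U>Ad^{3/2}/k\qquad\text{or}\qquad T>\sqrt{\log(100|\mathcal V|)/(2k)} .
$$

Write $\xi=Z-\theta$. Then $\mathbb EU=\|h\|^2-2\|\theta\|^2$, and

$$
U-\mathbb EU=2\sum_{i<j}\xi_{ij}(h_i-h_j-2\theta_{ij})+\sum_i\sum_{j\ne l}\xi_{ij}\xi_{il}.
$$

Each product in the last sum occurs twice, and distinct products are uncorrelated. Hence

$$
\operatorname{Var}U\lesssim\frac{d\|h\|^2+\|\theta\|^2}k+\frac{d^3}{k^2}. \tag{15}
$$

For every unit vector $v$ and $t>0$, Hoeffding's inequality gives

$$
\mathbb P(\langle\xi,v\rangle>t)\le e^{-2kt^2}. \tag{16}
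$$

#### Type I error

Under the null, $\theta=0$. By (15), (16) and a union bound, the error is at most $0.02$ once $A$ is large.

#### Type II error

Under the alternative, $\|\theta\|^2\ge Cd^{3/4}\sqrt{\log d}/(2k)$. Let $S$ be the set from Lemma B.5.

Suppose first that $\|\theta_S\|^2\ge\|\theta\|^2/2$. Lemma B.6 provides $v\in\mathcal V$ with

$$
\langle\theta,v\rangle\gtrsim\sqrt{Cb\log d/k},
$$

while $\log|\mathcal V|\lesssim b\log d$. For large $C$, (16) shows that the scan rejects with probability at least $0.99$.

Otherwise Lemma B.5 gives

$$
\|h\|^2\ge b\|\theta\|^2/98\gtrsim Cd^{3/2}/k .
$$

In particular $\mathbb EU\ge\|h\|^2/2$. For large $C$, (15) and Chebyshev's inequality show that $U$ exceeds its threshold with probability at least $0.99$. ∎

### A.5 Proof of Theorem 3.1

*Upper bound.* Let $P$ and $Q$ have weights $w$ and $w'$. Put $x=w-w'$ and $G_{ij}=x_i-x_j$. The mean value theorem gives $D_{ij}=c_{ij}G_{ij}$ with $c_{ij}\in[\alpha,\beta]$. Since $G$ lies in the range of $\Pi_1$,

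$$
\|\Pi_1D\|\ge\frac{\langle D,G\rangle}{\|G\|}\ge\alpha\|G\|\ge\frac\alpha\beta\|D\| .
$$

By Lemma B.1, the test based on $\Pi_1$ succeeds once $\|D\|^2$ exceeds a large multiple of $\sqrt d/k$.

*Lower bound.* Take $P=P_0$, and let $Q=P_0+\theta$ be as in Section A.2, but with every item given a uniform sign. Choose $\lambda=k\gamma^2=d^{-3/2}/10$. For large $d$ we have $Q\in\mathcal P_F$, with weights $tz_i$, where $F(2t)=1/2+\gamma$.

Inequality (7) with $B=d$ bounds the second moment by $e^{1/50}$. Moreover $\|\theta\|_F^2\ge\gamma^2d^2/4$ with probability tending to one. Now apply (3). ∎

## Appendix B. Technical lemmas

For $k\ge2$, split the comparisons of each pair into batches of sizes $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Let $Z^{(1)}$ and $Z^{(2)}$ be the differences between the win frequencies of the two populations in these batches. They are independent vectors with mean $D=P-Q$. Their coordinates are independent, with variance at most $2/k$.

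**Lemma B.1.** *Let $\Pi$ be a fixed orthogonal projection of rank $M\ge1$. The test that rejects when $\langle\Pi Z^{(1)},Z^{(2)}\rangle>20\sqrt M/k$ has Type I error at most $0.01$. Its Type II error is at most $0.01$ whenever $\|\Pi D\|^2\ge2000\sqrt M/k$.*

*Proof.* The statistic has mean $\|\Pi D\|^2$. After centring, it is the sum of two linear terms and one bilinear term, which are uncorrelated. Its variance is therefore at most $4\|\Pi D\|^2/k+4M/k^2$. Both claims follow from Chebyshev's inequality. ∎

**Lemma B.2.** *Let $J\sim\mathrm{Bin}(L,1/2)$ and $s=(-1)^J$. Suppose that $u=u_0+\Delta(J-L/2)$ takes values in $[1/4,3/4]$. Given $J$, let $Y$ consist of $N$ independent $\mathrm{Bernoulli}(u)$ bits. If $N\Delta^2L\le1/32$, then*

$$
\mathbb E\bigl|\mathbb E[s\mid Y]\bigr|\le e^{-L}.
$$

*Proof.* Let $p_u$ be the mass function of $Y$ given $u$. The quantity to bound is $q=\sum_y|\mathbb E\,s\,p_u(y)|$. Put

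$$
\tau=u_0(1-u_0)\ge3/16,\qquad \bar J=J-L/2,\qquad x=N\Delta^2/\tau .
$$

Let primes denote an independent copy. Cauchy–Schwarz with respect to $p_{u_0}$ gives

$$
q^2\le\mathbb E\,ss'\Bigl(1+\frac{\Delta^2\bar J\bar J'}\tau\Bigr)^N
=\sum_l\binom Nl\Bigl(\frac{\Delta^2}\tau\Bigr)^l(\mathbb E\,s\bar J^l)^2
\le\sum_l\frac{x^l}{l!}(\mathbb E\,s\bar J^l)^2
=\mathbb E\,ss'e^{x\bar J\bar J'} .
$$

Now $\mathbb E\,se^{t\bar J}=\{-\sinh(t/2)\}^L$, while $|\bar J'|\le L/2$ and $xL\le1/6$. Hence $q^2\le\sinh(1/24)^L\le e^{-2L}$. ∎

**Lemma B.3.** *There is a real Schwartz function $\varphi$ with $\int\varphi=1$ for which the following holds. Write $\varphi_\eta(t)=\eta^{-1}\varphi(t/\eta)$. For every $\eta\in(0,1]$ there are real Schwartz functions $\kappa_v$, $v\in[1,2]$, such that the convolution of $\kappa_v$ with the $N(0,v)$ density is $\varphi_\eta$, and*

$$
\sup_{v\in[1,2]}\int(1+|t|)\bigl(|\kappa_v(t)|+|\partial_v\kappa_v(t)|\bigr)\,dt\lesssim e^{2/\eta^2}.
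$$

*Proof.* Choose $\hat\varphi$ real, smooth, even and supported in $[-1,1]$, with $\hat\varphi(0)=1$. Define

$$
\hat\kappa_v(\omega)=\hat\varphi(\eta\omega)\,e^{v\omega^2/2}.
$$

The convolution identity is immediate. By Cauchy–Schwarz and Plancherel's theorem,

$$
\int(1+|t|)|f(t)|\,dt\lesssim\|\hat f\|_{L^2}+\|\hat f''\|_{L^2}.
$$

For $f=\kappa_v$ and $f=\partial_v\kappa_v$, the functions $\hat f$ and $\hat f''$ vanish outside $|\omega|\le1/\eta$. On that interval they are bounded by a fixed polynomial in $1/\eta$ times $e^{1/\eta^2}$. ∎

**Lemma B.4.** *Let $\xi_1,\dots,\xi_N$ be independent and centred, with $|\xi_l|\le1$, and let $\zeta$ be an independent standard Gaussian. The law of $N^{-1/2}\sum_l\xi_l+\zeta$ is within $O(N^{-1/2})$, in total variation, of the centred Gaussian law with the same variance.*

*Proof.* For a Borel set $A$, the function $x\mapsto\mathbb P(x+\zeta\in A)$ has third derivative bounded by an absolute constant. Following Lindeberg, replace the $\xi_l$ one at a time by centred Gaussians of equal variance. By Taylor's formula, each replacement changes the probability of $A$ by $O(N^{-3/2})$. ∎

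For a set $S$ of items, let $\theta_S$ denote the restriction of $\theta$ to pairs inside $S$.

**Lemma B.5.** *Let $P\in\mathcal S$, $\theta=P-P_0$ and $h_i=\sum_j\theta_{ij}$. For $1\le b<d/2$, let $S$ consist of the first $b$ and the last $b$ items in the ordering of $P$. Then*

$$
\|\theta\|^2\le\|\theta_S\|^2+49\|h\|^2/b .
$$

*Proof.* Relabel the items in order. Then $\theta_{ij}$ is nonincreasing in $i$, nondecreasing in $j$, and nonnegative for $i<j$. Put $\Sigma=\sum_{i<j}\theta_{ij}$.

We first show that the average of $\theta$ on the diagonal $j-i=t$ is nondecreasing in $t\ge1$. Let $x_1,\dots,x_n$ be one diagonal and $y_1,\dots,y_{n-1}$ the next. Then

$$
y_i\ge\max(x_i,x_{i+1})\ge\frac{(n-i)x_i+ix_{i+1}}n,
$$

and summing gives $\sum_iy_i\ge\frac{n-1}n\sum_ix_i$.

The mean of $j-i$ over all pairs is $(d+1)/3$. Chebyshev's sum inequality therefore yields

$$
\frac{2(d+1)}3\,\Sigma\le2\sum_{i<j}(j-i)\theta_{ij}=\sum_i(d+1-2i)h_i\le d^{3/2}\|h\| .
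$$

So $\Sigma\le\frac32\sqrt d\,\|h\|$.

Let $A_i^+$ and $A_i^-$ be the sums of the positive and negative parts of row $i$. The first sequence is nonincreasing, the second is nondecreasing, and each sums to $\Sigma$. Thus

$$
\min(A_i^+,A_i^-)\le\frac\Sigma{\max(i,\ d+1-i)}\le\frac{3\|h\|}{\sqrt d}.
$$

The $\ell_1$ norm of row $i$ is $A_i=|h_i|+2\min(A_i^+,A_i^-)$. It follows that $\sum_iA_i^2\le49\|h\|^2$.

If $j\notin S$, monotonicity of the row implies $|\theta_{ij}|\le A_i/b$. Hence

$$
\sum_i\sum_{j\notin S}\theta_{ij}^2\le\sum_iA_i^2/b\le49\|h\|^2/b .
$$

Every pair not contained in $S$ appears in the sum on the left. ∎

**Lemma B.6.** *There is a set $\mathcal V$ of unit vectors, depending only on $d$ and $b$, with $\log|\mathcal V|\lesssim b\log d$ and the following property. For all $\theta$ and $S$ as in Lemma B.5 with $\theta_S\ne0$, some $v\in\mathcal V$ satisfies $\langle\theta,v\rangle\ge\|\theta_S\|/3$.*

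*Proof.* Let $n=2b$, and scale so that $\|\theta_S\|=1$. Orient the pairs in $S$ according to the ordering, so that the entries lie in $[0,1]$. Replace entries below $1/n$ by zero, and round the others down to powers of two. Call the result $V$, extended by zero outside $S$.

The deleted entries have total square at most $1/2$, so $\|V\|^2\ge1/8$. Also $\langle\theta,V\rangle\ge\|V\|^2$. Hence $v=V/\|V\|$ satisfies $\langle\theta,v\rangle\ge1/3$.

Let $\mathcal V$ consist of all vectors that arise in this way. There are at most $d^n$ choices for the ordered set $S$. Given this choice, $V$ is determined by $O(\log n)$ level sets. Each level set is determined by the monotone sequence of its row lengths, for which there are at most $4^n$ choices. Therefore $\log|\mathcal V|\lesssim n\log d$. ∎
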